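# A short proof of posterior contraction for $n$ in the binomial $(n,p)$ problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $k$ independent binomial counts with both parameters unknown, the number of trials $n$ is hard to infer near the Poisson limit. Schmidt-Hieber, Schneider, Staudt, Krajina, Aspelmeier and Munk proved that the posterior of $n$ nevertheless contracts, by a fine analysis of the beta-binomial likelihood. We prove their theorem in about one page, using Hoeffding's inequality and a quadratic relation between the first three binomial probabilities. The argument gives a finite sample bound, improves the logarithmic factor in the rate, and needs no upper bound on $np$. A variant gives exact recovery of $n$ whenever $n/p$ is at most a small multiple of $\sqrt{k/\log k}$.

## 1. Introduction

Repeated counts of a population whose members are detected independently are described by the binomial distribution with parameters $n$ and $p$. In applications such as animal surveys (Raftery, 1988) and the counting of fluorescent molecules (Schmidt-Hieber et al., 2021), neither parameter is known, and the population size $n$ is the quantity of interest.

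The estimation of $n$ from $k$ such counts goes back to Fisher (1941) and Haldane (1941). For small $p$, the data are nearly Poisson and reveal little beyond the product $np$. The resulting difficulties are studied in Hall (1994) and DasGupta and Rubin (2005). Procedures that integrate out $p$ against a prior were proposed by Draper and Guttman (1971), Carroll and Lombard (1985) and Raftery (1988).

An asymptotic theory for the Bayesian approach is due to Schmidt-Hieber et al. (2021). They combine a beta prior on $p$ with an independent proper prior $\Pi_n$ on $\mathbb N=\{1,2,\dots\}$ such that
$$
\Pi_n(n)\ge \beta n^{-\alpha}\qquad\text{for all } n\in\mathbb N, \tag{1.1}
$$
where $\alpha>1$ and $\beta>0$. Their main result (their Theorem 1) is posterior contraction around the true population size, uniformly over
$$
\mathcal M_k(\lambda):=\Big\{(n,p):\ \frac1\lambda\le np\le\lambda,\ \ n\le\lambda\frac{\sqrt k}{\log^6 k}\Big\},\qquad \lambda>1 .
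$$
Their proof, the only one we know of, expands the derivative of the beta-binomial log-likelihood in falling factorials by an identity of Hall (1994). The resulting series is bounded term by term, separately on each side of the truth. This takes seven auxiliary lemmas on the sample maximum, on factorial moments of growing order, and on ratios of factorials and Gamma functions.

This note makes two contributions. First (i), we give a short proof of their theorem in a stronger form. Second (ii), we show that the same method gives exact recovery of $n$ without any condition on the size of $np$.

**Ad (i).** We use one test and a lower bound on the marginal likelihood. The test rests on the fact that the probabilities $f_0,f_1,f_2$ of the values $0,1,2$ under $\operatorname{Bin}(n,p)$ satisfy
$$
2f_0f_2=\Big(1-\frac1n\Big)f_1^2 \tag{1.2}
$$
for every $p$. Thus $1/n$ is a stable function of three probabilities as long as $f_1$ is not small, even at the Poisson limit. Thinning the counts leaves $n$ unchanged and keeps $f_1$ away from zero. The problem is thereby reduced to the concentration of three bounded averages.

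The tools are classical, and our contribution lies in combining them for this problem. The testing method is that of Schwartz (1965) and Ghosal, Ghosh and van der Vaart (2000). The form (3.2) in which we use it is closest to Theorem 4.1 in the arXiv version of Chen, Gao and Zhao (2016), which concerns priors with an atom at the truth. Comparing the true law with the prior predictive law is also the idea behind remote contiguity (Kleijn, 2021). Pointwise lower bounds for beta mixtures are familiar from universal coding (Krichevsky and Trofimov, 1981). Identity (1.2) follows from the linear formula for $jf_j/f_{j-1}$ that underlies the plots of Ord (1967). Our statistics are rescaled derivatives of the empirical probability generating function, whose use in estimation is discussed by Kemp and Kemp (1988).

**Ad (ii).** Schmidt-Hieber et al. (2021) treat bounded $n$ and vanishing $p$ in a separate proof. They leave aside the case of growing $n$ and fixed $p$, which was explored numerically by Schneider, Staudt and Munk (2018). A change of test covers both cases. We do not revisit their Bernstein–von Mises theorem.

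**Outline.** Section 2 states the results. Section 3 contains the complete proof of the main theorem. The extension (ii), on which that proof does not depend, is proved in the supplement.

## 2. Asymptotic results

Let $\mathbf X^k=(X_1,\dots,X_k)$ have independent $\operatorname{Bin}(n,p)$ components, with joint law $\mathbb P_{n,p}$ and expectation $\mathbb E_{n,p}$. The prior is $\Pi=\Pi_n\otimes\Pi_p$, where $\Pi_n$ is a probability distribution on $\mathbb N$ and $\Pi_p=\operatorname{Beta}(a,b)$ with $a,b>0$. The marginal likelihood and the posterior probability of $A\subseteq\mathbb N$ are
$$
\overline{\mathbb P}(x)=\int \mathbb P_{n,p}(x)\,\mathrm d\Pi(n,p),
\qquad
\Pi(n\in A\mid x)=\frac1{\overline{\mathbb P}(x)}\int_{A\times[0,1]}\mathbb P_{n,p}(x)\,\mathrm d\Pi(n,p).
$$
The true parameter is $(n_0,p_0)\in\mathbb N\times(0,1]$. We assume $\Pi_n(n_0)>0$ and set
$$
K:=\frac{2\,\mathrm B(a,b)\,(6kn_0)^{a+b+1}}{\Pi_n(n_0)},
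$$
where $\mathrm B$ is the beta function. Under (1.1), uniformly over $n_0\le k$,
$$
K=O(k^{\kappa})\qquad\text{with}\quad \kappa:=\alpha+2(a+b+1). \tag{2.1}
$$

**Posterior contraction.** The second assertion of the following theorem is Theorem 1 of Schmidt-Hieber et al. (2021).

**Theorem 1.** *Fix $\lambda>1$. If $n_0p_0\ge1/\lambda$, then for all $k\in\mathbb N$ and $\delta>0$,*
$$
\mathbb E_{n_0,p_0}\Big[\Pi\Big(\Big|\frac1n-\frac1{n_0}\Big|\ge\delta\ \Big|\ \mathbf X^k\Big)\Big]
\le 6(1+K)\exp\Big(-\frac{k\delta^2}{2^{11}\lambda^4}\Big). \tag{2.2}
$$
*Under the prior mass condition (1.1), as $k\to\infty$,*
$$
\sup_{(n_0,p_0)\in\mathcal M_k(\lambda)}
\mathbb E_{n_0,p_0}\Big[\Pi\Big(|n-n_0|\ge\frac{n_0^2\log^{7/4}k}{\sqrt k}\ \Big|\ \mathbf X^k\Big)\Big]\to0. \tag{2.3}
$$

The proof gives more than (2.3). Let $r=M\sqrt{\log(k)/k}$ with a constant $M>(2^{13}\lambda^4\kappa)^{1/2}$. Then (2.1) and inequality (3.4) below yield contraction at the smaller radius $n_0^2r$, uniformly over the larger domain given by $n_0p_0\ge1/\lambda$ and $n_0\le1/r$. Moreover, $\Pi_n$ enters only through its value at $n_0$. It may therefore depend on $k$, provided that $1/\Pi_n(n_0)$ is bounded by a fixed power of $k$.

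**Exact recovery.** The next result places no restriction on $n_0p_0$.

**Theorem 2.** *For all $k\in\mathbb N$,*
$$
\mathbb E_{n_0,p_0}\big[\Pi(n\ne n_0\mid\mathbf X^k)\big]\le 2(1+K)\exp\Big(-\frac{kp_0^2}{10^6\,n_0^2}\Big).
$$

Under (1.1), this bound tends to zero uniformly over $n_0/p_0\le c\sqrt{k/\log k}$, for any fixed $0<c<10^{-3}\kappa^{-1/2}$. Since (1.1) is needed only at $n_0$, this contains Theorem 2 of Schmidt-Hieber et al. (2021), where $2\le n_0\le B$ and $p_0\ge\log(k)/(B\sqrt k)$. Their Theorem 3 rules out uniformly consistent recovery when $n_0/p_0\gtrsim\sqrt k$ and $p_0$ stays away from one. For such $p_0$, our condition is therefore sharp up to a factor of order $\sqrt{\log k}$.

## 3. Proofs and Auxiliary Results

**Outline and comments.** We first show that $\mathbb P_{n_0,p_0}\le K\,\overline{\mathbb P}$, which reduces the theorem to a testing problem. The test then comes from (1.2), by way of Lemma 1 at the end of this section. The only outside result we use is the inequality of Hoeffding (1963): if $\bar Y$ is the average of $m$ independent variables with values in $[0,1]$ and $t>0$, then each of the events $\pm(\bar Y-\mathbb E\bar Y)\ge t$ has probability at most $e^{-2mt^2}$.

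For an integer $m\ge0$ and $q\in[0,1]$, let $f_j(m,q)$ be the probability of the value $j$ under $\operatorname{Bin}(m,q)$, and put
$$
F(m,q):=\big(f_0(m,q),\,f_1(m,q),\,f_2(m,q)\big)\in[0,1]^3 .
$$

*Proof of Theorem 1.*

**Lower bound for the marginal likelihood.** Let $h=1/(2kn_0)$ and $I=[(1-h)p_0,\ (1-h)p_0+h]\subseteq[0,1]$. Every $p\in I$ satisfies $p\ge(1-h)p_0$ and $1-p\ge(1-h)(1-p_0)$. Apart from binomial coefficients, $\mathbb P_{n_0,p}(x)$ is a product of $kn_0$ factors $p$ or $1-p$. Hence, for all $x$ and all $p\in I$,
$$
\mathbb P_{n_0,p}(x)\ge(1-h)^{kn_0}\,\mathbb P_{n_0,p_0}(x)\ge\tfrac12\,\mathbb P_{n_0,p_0}(x).
$$
On the middle third of $I$, the beta density is at least $p^a(1-p)^b/\mathrm B(a,b)\ge(h/3)^{a+b}/\mathrm B(a,b)$. So $\Pi_p(I)\ge(h/3)^{a+b+1}/\mathrm B(a,b)$, and
$$
\overline{\mathbb P}(x)\ge\tfrac12\,\Pi_n(n_0)\,\Pi_p(I)\,\mathbb P_{n_0,p_0}(x)\ge \mathbb P_{n_0,p_0}(x)/K. \tag{3.1}
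$$
Now let $A\subseteq\mathbb N$ and let $\mathcal X$ be any set of samples. By (3.1) and Bayes' formula,
$$
\mathbb P_{n_0,p_0}(x)\,\Pi(n\in A\mid x)\le K\int_{A\times[0,1]}\mathbb P_{n,p}(x)\,\mathrm d\Pi(n,p).
$$
Summing over $x\in\mathcal X$, and bounding the posterior by one outside $\mathcal X$, we obtain
$$
\mathbb E_{n_0,p_0}\big[\Pi(n\in A\mid\mathbf X^k)\big]
\le\mathbb P_{n_0,p_0}(\mathcal X^{\mathrm c})+K\sup_{n\in A,\ p\in[0,1]}\mathbb P_{n,p}(\mathcal X). \tag{3.2}
$$

**Construction of the test.** Set
$$
\tau:=\frac1{2\lambda n_0p_0}\le\frac12,\qquad \varepsilon:=\frac{\delta}{64\lambda^2},\qquad T:=\frac1k\sum_{i=1}^kF(X_i,\tau).
$$
Keeping each success of a $\operatorname{Bin}(n,p)$ variable independently with probability $\tau$ produces a $\operatorname{Bin}(n,\tau p)$ variable. Therefore $\mathbb E_{n,p}[T]=F(n,\tau p)$. By Hoeffding's inequality in each of the three coordinates, we have for every $(n,p)$
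$$
\mathbb P_{n,p}(\mathcal X_{n,p}^{\mathrm c})\le6e^{-2k\varepsilon^2},
\qquad\text{where}\quad
\mathcal X_{n,p}:=\big\{\|T-F(n,\tau p)\|_\infty<\varepsilon\big\}. \tag{3.3}
$$
Since $n_0\tau p_0=1/(2\lambda)$,
$$
f_1(n_0,\tau p_0)=n_0\tau p_0(1-\tau p_0)^{n_0-1}\ge\frac1{2\lambda}\Big(1-\frac1{2\lambda}\Big)\ge\frac1{4\lambda}.
$$
Let $A=\{n:|1/n-1/n_0|\ge\delta\}$. For $n\in A$ and any $p\in[0,1]$, Lemma 1 now gives
$$
\|F(n,\tau p)-F(n_0,\tau p_0)\|_\infty\ge\frac{\delta}{32\lambda^2}=2\varepsilon ,
$$
so that $\mathcal X_{n_0,p_0}\subseteq\mathcal X_{n,p}^{\mathrm c}$.

**Posterior bound.** Take $\mathcal X=\mathcal X_{n_0,p_0}$ in (3.2). By (3.3) and the last inclusion, the right hand side is at most $6(1+K)e^{-2k\varepsilon^2}$. This is (2.2).

Next, let $0<r\le1/n_0$. If $|1/n-1/n_0|<r/2$, then $n<2n_0$, and so $|n-n_0|=nn_0\,|1/n-1/n_0|<n_0^2r$. Thus (2.2) with $\delta=r/2$ yields
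$$
\mathbb E_{n_0,p_0}\big[\Pi\big(|n-n_0|\ge n_0^2r\mid\mathbf X^k\big)\big]
\le6(1+K)\exp\Big(-\frac{kr^2}{2^{13}\lambda^4}\Big). \tag{3.4}
$$
Choose $r=\log^{7/4}(k)/\sqrt k$. For large $k$, all $(n_0,p_0)\in\mathcal M_k(\lambda)$ satisfy $n_0\le k$ and $n_0r\le\lambda\log^{-17/4}k\le1$. By (2.1), the right hand side of (3.4) is then
$$
O(k^\kappa)\exp\Big(-\frac{\log^{7/2}k}{2^{13}\lambda^4}\Big)\to0
$$
uniformly over $\mathcal M_k(\lambda)$. This proves (2.3). $\square$

### An auxiliary result for binomial probabilities

It remains to show that the first three probabilities determine $1/n$ in a stable way.

**Lemma 1.** *For all $n,n_0\in\mathbb N$ and $q,q_0\in[0,1)$,*
$$
f_1(n_0,q_0)^2\,\Big|\frac1n-\frac1{n_0}\Big|\le2\,\|F(n,q)-F(n_0,q_0)\|_\infty .
$$

*Proof.* Identity (1.2) holds for $\operatorname{Bin}(n,q)$ because both sides equal $n(n-1)q^2(1-q)^{2n-2}$. Applying it at $(n,q)$ and at $(n_0,q_0)$, we see that $H(y):=(1-1/n)\,y_1^2-2y_0y_2$ satisfies
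$$
H\big(F(n,q)\big)=0,\qquad H\big(F(n_0,q_0)\big)=\Big(\frac1{n_0}-\frac1n\Big)f_1(n_0,q_0)^2 .
$$
Both arguments lie in the convex set $\{y\in[0,1]^3:\ y_0+y_1+y_2\le1\}$, on which $\|\nabla H(y)\|_1\le2(y_0+y_1+y_2)\le2$. The mean value theorem gives the claim. $\square$

## References

Carroll, R. J. and Lombard, F. (1985). A note on $N$ estimators for the binomial distribution. *J. Amer. Statist. Assoc.* 80, 423–426.

Chen, M., Gao, C. and Zhao, H. (2016). Posterior contraction rates of the phylogenetic Indian buffet processes. *Bayesian Anal.* 11, 477–497. arXiv:1307.8229.

DasGupta, A. and Rubin, H. (2005). Estimation of binomial parameters when both $n$, $p$ are unknown. *J. Statist. Plann. Inference* 130, 391–404.

Draper, N. and Guttman, I. (1971). Bayesian estimation of the binomial parameter. *Technometrics* 13, 667–673.

Fisher, R. A. (1941). The negative binomial distribution. *Ann. Eugenics* 11, 182–187.

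Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* 28, 500–531.

Haldane, J. B. S. (1941). The fitting of binomial distributions. *Ann. Eugenics* 11, 179–181.

Hall, P. (1994). On the erratic behavior of estimators of $N$ in the binomial $N,p$ distribution. *J. Amer. Statist. Assoc.* 89, 344–352.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 13–30.

Kemp, C. D. and Kemp, A. W. (1988). Rapid estimation for discrete distributions. *The Statistician* 37, 243–255.

Kleijn, B. J. K. (2021). Frequentist validity of Bayesian limits. *Ann. Statist.* 49, 182–202.

Krichevsky, R. E. and Trofimov, V. K. (1981). The performance of universal encoding. *IEEE Trans. Inform. Theory* 27, 199–207.

Nemirovsky, A. S. and Yudin, D. B. (1983). *Problem Complexity and Method Efficiency in Optimization.* Wiley.

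Ord, J. K. (1967). Graphical methods for a class of discrete distributions. *J. Roy. Statist. Soc. Ser. A* 130, 232–238.

Raftery, A. E. (1988). Inference for the binomial $N$ parameter: A hierarchical Bayes approach. *Biometrika* 75, 223–228.

Schmidt-Hieber, J., Schneider, L. F., Staudt, T., Krajina, A., Aspelmeier, T. and Munk, A. (2021). Posterior analysis of $n$ in the binomial $(n,p)$ problem with both parameters unknown – with applications to quantitative nanoscopy. *Ann. Statist.* 49, 3534–3558. arXiv:1809.02443.

Schneider, L. F., Staudt, T. and Munk, A. (2018). Posterior consistency in the binomial $(n,p)$ model with unknown $n$ and $p$: A numerical study. arXiv:1809.02459.

Schwartz, L. (1965). On Bayes procedures. *Z. Wahrsch. Verw. Gebiete* 4, 10–26.

## Supplement

### A. Proof of Theorem 2

We keep (3.2) and change the test. The new test matches two moments, as in Haldane (1941). Its error probabilities are made exponentially small by a majority vote over blocks, as in the median-of-means method (Nemirovsky and Yudin, 1983).

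**Moments.** Write $\mu=np$ and $\mu_0=n_0p_0$. Let $X=\sum_{i=1}^nU_i$ and $Y=\sum_{i=1}^nV_i$, where all $U_i,V_i$ are independent Bernoulli$(p)$ variables. With $Z_i=U_i-V_i$,
$$
D:=\frac{X+Y-(X-Y)^2}{2}=\sum_iU_iV_i-\sum_{i<j}Z_iZ_j .
$$
The pairs $(U_i,V_i)$ are independent and the $Z_i$ are centered, so all summands on the right are uncorrelated. Hence
$$
\mathbb E[D]=\frac{\mu^2}{n},\qquad \operatorname{Var}[D]\le np^2+\binom n2(2p)^2\le2\mu^2 .
$$

**One block.** Let $\eta=p_0/(50n_0)$ and $\ell=\lceil10/\eta^2\rceil$. For a block of $\ell$ disjoint pairs of observations, let $\bar X$ be the mean of the $2\ell$ observations and $\bar D$ the mean of $D$ over the pairs. By Chebyshev's inequality, the event
$$
\mathcal C_{n,p}:=\big\{|\bar X-\mu|\le\eta\sqrt\mu,\ \ |\bar D-\mu^2/n|\le\eta\mu\big\}
$$
fails under $\mathbb P_{n,p}$ with probability at most $(\tfrac12+2)/(\ell\eta^2)\le\tfrac14$.

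Suppose that $\mathcal C_{n,p}$ and $\mathcal C_{n_0,p_0}$ intersect. Then $|\mu-\mu_0|\le\eta(\sqrt\mu+\sqrt{\mu_0})$, which gives $|\sqrt\mu-\sqrt{\mu_0}|\le\eta\le\sqrt{\mu_0}/50$. It follows that $\mu_0/2\le\mu\le2\mu_0$ and $|\mu-\mu_0|\le3\eta\sqrt{\mu_0}\le3\eta n_0$. Together with the conditions on $\bar D$, this yields
$$
\mu^2\Big|\frac1n-\frac1{n_0}\Big|
\le\Big|\frac{\mu^2}n-\frac{\mu_0^2}{n_0}\Big|+\frac{|\mu^2-\mu_0^2|}{n_0}
\le(\eta+3\eta)(\mu+\mu_0)\le12\eta\mu .
$$
Thus $|1/n-1/n_0|\le24\eta/\mu_0<1/(2n_0^2)$. This forces $n=n_0$, since otherwise $|1/n-1/n_0|\ge1/(n_0(n_0+1))\ge1/(2n_0^2)$. Consequently, $\mathcal C_{n_0,p_0}$ has probability at least $3/4$ under the truth, and at most $1/4$ whenever $n\ne n_0$.

**Posterior bound.** Form $J=\lfloor k/(2\ell)\rfloor$ disjoint blocks, and let $\mathcal X$ be the event that $\mathcal C_{n_0,p_0}$ occurs in at least half of them. Take $A=\mathbb N\setminus\{n_0\}$ in (3.2). By Hoeffding's inequality, both error probabilities there are at most $e^{-J/8}$, which is trivially true also for $J=0$. Since $2\ell\le22/\eta^2=55000\,n_0^2/p_0^2$, we conclude that
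$$
\mathbb E_{n_0,p_0}\big[\Pi(n\ne n_0\mid\mathbf X^k)\big]\le(1+K)\,e^{-J/8}\le(1+K)\,e^{1/8}\exp\Big(-\frac{kp_0^2}{440000\,n_0^2}\Big),
$$
which implies the stated bound. $\square$
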